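\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[A short proof for triangles without a common vertex]
{A short proof of spectral supersaturation for triangles without a common vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be an $m$-edge graph whose spectral radius $\lambda(G)$
exceeds $\sqrt m$. Settling a conjecture of Li, Feng and Peng,
Cai and Zhang (2026) showed that $G$ has at least $\lambda(G)-C$
triangles unless all its triangles share a vertex. Their constant
$C$ exceeds $10^{45}$. We give a short elementary proof with $C=3$,
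valid whenever $G$ cannot be made bipartite by deleting one edge.
The proof is a single weighted sum of eigenvector equations, taken
over the edges in the neighbourhood of a vertex with largest
Perron entry.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $G$ be a graph of order $n$ and size $m$. We denote its adjacency
spectral radius by $\lambda(G)$ and the number of its triangles by
$t(G)$. A theorem of Nosal~\cite{Nosal} gives $t(G)\ge1$ as soon as
$\lambda(G)>\sqrt m$. This is strengthened by the inequality
$3t(G)\ge\lambda(G)(\lambda(G)^2-m)$ of Bollob\'as and
Nikiforov~\cite{BN}. Under Nosal's hypothesis, Ning and
Zhai~\cite{NZ} obtained the optimal estimate
\begin{equation}
\label{eq:NZ}
 t(G)\ge\left\lfloor\frac{\sqrt m-1}{2}\right\rfloor.
\end{equation}

One expects about twice as many triangles when they do not all pass
through one vertex. For such graphs, Xiao and Katona~\cite{XK}
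deduced $t(G)\ge n-2$ from $m>\lfloor n^2/4\rfloor$, and Li, Feng and
Peng~\cite{LFP} deduced $t(G)\ge n-3$ from
$\lambda(G)^2\ge\lfloor n^2/4\rfloor$ when $n\ge113$. The latter
authors asked for the corresponding doubling of \eqref{eq:NZ}.

\begin{conjecture}[{Li--Feng--Peng~\cite[Conjecture~6.1]{LFP}}]
\label{conj:LFP}
Every $m$-edge graph $G$ with $\lambda(G)>\sqrt m$ whose triangles
have no common vertex satisfies $t(G)\ge\sqrt m-O(1)$.
\end{conjecture}

Cai and Zhang~\cite[Theorem~1.2]{CZ} confirmed the conjecture in the
form
\[
 t(G)\ge\lambda(G)-C,\qquad C=\binom{100000005}{6}+10.
\]
Here we give a short proof of their theorem. It also weakens the
hypothesis and lowers the constant to $3$.

\begin{theorem}
\label{thm:main}
Suppose that $G$ has $m$ edges and that $\lambda(G)>\sqrt m$.
If $G$ cannot be made bipartite by deleting one edge, then
\begin{equation}
\label{eq:main}
 t(G)>\lambda(G)-3>\sqrt m-3.
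\end{equation}
In particular, \eqref{eq:main} holds if the triangles of $G$ have no
common vertex.
\end{theorem}

The constant $3$ cannot be replaced by $3/4$. For $b\ge2$, the
example of~\cite{LFP}, namely $K_{4b+3,b}$ with two disjoint edges
placed in its larger class, meets the hypotheses and has only
$2b<\sqrt m-3/4$ triangles.

Other recent work treats related counts. Chen, Li and
Tang~\cite{CLT} proved $t(G)\ge m(\lambda(G)-\sqrt m)$, and Li, Liu
and Ning~\cite{LLN} proved
$3t(G)\ge(\lambda(G)+1)(\lambda(G)^2-m)$. Both lower bounds vanish
at $\lambda(G)=\sqrt m$. Zhao, You, Zeng and Zhang~\cite{ZYZZ} showed
that at least $\lambda(G)$ edges lie in triangles when
$\lambda(G)>\sqrt m$.

The proof starts from a vertex $u$ with largest Perron entry. Cai and
Zhang first show that, in a counterexample, the neighbours of $u$
span exactly two disjoint edges and the nonneighbours span none. This
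reduction occupies most of their paper and uses spectral moments,
interlacing, matrix perturbation and Ramsey's theorem. They then add
the eigenvector equations at the ends of the two edges, and charge
the vertices adjacent to just one end of an edge to a negative term
in a standard formula for $\lambda(G)^2-m$; see
\cite[Lemma~6.1]{CZ}. A related comparison appears in
\cite[Section~4]{ZYZZ}.

We borrow this last count and make it work without the reduction.
Two new steps are needed. Suitable edge weights allow the neighbours
of $u$ to span an arbitrary graph, and an inclusion--exclusion
estimate allows edges between the nonneighbours. The only result
used without proof is the existence of a nonnegative Perron vector.

Notation is fixed in Section~\ref{sec:conventions}. The weights are
introduced in Section~\ref{sec:weights}, where we estimate the
contribution of one edge. Section~\ref{sec:main-proof} sums these
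estimates to obtain Theorem~\ref{thm:main}.

\section{Conventions}
\label{sec:conventions}

\subsection{Graphs and the Perron vector}

Throughout, $G$ is a finite simple graph, possibly disconnected, with
$m\ge1$ edges, and we abbreviate $\lambda=\lambda(G)$ and $t=t(G)$.
For a vertex $v$ and a vertex set $Z$, put $N_Z(v)=N(v)\cap Z$ and
$d_Z(v)=|N_Z(v)|$. The set of edges with both ends in $Z$ is $E(Z)$.
Sums over edges count each unordered edge once.

The Perron--Frobenius theorem (see~\cite{BH}) provides a nonzero
nonnegative eigenvector $x$ for $\lambda$. Scale it so that its
largest entry is $x_u=1$, and write $x(Z)=\sum_{v\in Z}x_v$. Thus
\begin{equation}
\label{eq:perron}
 \lambda x_v=x(N(v)),\qquad 0\le x_v\le1\qquad(v\in V(G)).
\end{equation}
Set $U=N(u)$ and $W=V(G)\setminus(U\cup\{u\})$. Applying
\eqref{eq:perron} at $u$ and at its neighbours, we get
\begin{equation}
\label{eq:root}
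 x(U)=\lambda,\qquad \lambda x_a\ge1\quad(a\in U).
\end{equation}
We shall also use the nonnegative quantities
\[
 k=|E(U)|,\qquad \ell=|E(W)|,\qquad
 M=\sum_{y\in W}d_U(y)(1-x_y).
\]

\subsection{Three kinds of triangles}

For $ab\in E(U)$ and $yz\in E(W)$, define
\[
 c_{ab}=|N_W(a)\cap N_W(b)|,\qquad c_{yz}=|N_U(y)\cap N_U(z)|.
\]
Then $t_U=\sum_{ab\in E(U)}c_{ab}$ counts the triangles with two
vertices in $U$ and one in $W$, while $t_W=\sum_{yz\in E(W)}c_{yz}$
counts those with two vertices in $W$ and one in $U$. Another $k$
triangles contain $u$, so
\begin{equation}
\label{eq:triangles}
 k+t_U+t_W\le t.
\end{equation}

\section{Neighbourhood edges and their weights}
\label{sec:weights}

We begin with the standard formula mentioned in the introduction;
compare \cite[Lemma~5.1]{CZ} and \cite[Section~4]{ZYZZ}.

\begin{lemma}[The spectral surplus]
\label{lem:surplus}
We have
\begin{equation}
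\label{eq:surplus}
 \lambda^2-m=\sum_{ab\in E(U)}(x_a+x_b-1)-M-\ell.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:perron} and \eqref{eq:root},
\[
 \lambda^2=\sum_{a\in U}x(N(a))
 =|U|+\sum_{ab\in E(U)}(x_a+x_b)+\sum_{y\in W}d_U(y)x_y.
\]
Now subtract $m=|U|+k+\sum_{y\in W}d_U(y)+\ell$.
\end{proof}

We weight the edges of $E(U)$ so that those at a vertex $a$ weigh at
most $\lambda x_a$ in total. For $a\in U$ and $ab\in E(U)$, put
\[
 r_a=\max\{\lambda x_a,d_U(a)\},\qquad
 \theta_a=\frac{\lambda x_a}{r_a},\qquad
 w_{ab}=\min\{\theta_a,\theta_b\}.
\]
By \eqref{eq:root}, these are well defined and $0<w_{ab}\le1$.
Moreover,
\begin{equation}
\label{eq:load}
 \sum_{b\in N_U(a)}w_{ab}\le d_U(a)\theta_a
 =\min\{\lambda x_a,d_U(a)\}\le\lambda x_a.
\end{equation}
Let $\sigma=\sum_{e\in E(U)}w_e$ be the total weight.

\begin{lemma}[No edge carries more than half of the weight]
\label{lem:half}
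If $k\ge2$, then $\sigma\ge1$, and $\sigma\ge2w_e$ for every
$e\in E(U)$.
\end{lemma}

\begin{proof}
Among the ends of the edges in $E(U)$, take a vertex $a$ with
$\theta_a$ least. Every edge of $E(U)$ at $a$ has weight $\theta_a$,
and no edge is lighter. By \eqref{eq:root}, the edges at $a$ together
weigh
\[
 d_U(a)\theta_a=\min\{\lambda x_a,d_U(a)\}\ge1,
\]
so $\sigma\ge1$. If $e$ avoids $a$, then $\sigma\ge1+w_e\ge2w_e$.
If $e$ contains $a$, then $\sigma\ge kw_e\ge2w_e$.
\end{proof}

For $ab\in E(U)$, let $S_{ab}$ be the set of vertices of $W$ adjacent
to exactly one of $a$ and $b$.

\begin{lemma}[The contribution of one edge]
\label{lem:edge}
Every $ab\in E(U)$ satisfies
\[
 \lambda(x_a+x_b-1)\le
 w_{ab}\bigl(k+3-\lambda+2c_{ab}+x(S_{ab})\bigr).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $w_{ab}=\theta_b$, so that
$\lambda x_b=w_{ab}r_b$. Then
\[
\begin{alignedat}{2}
 \lambda(x_a+x_b-1)&=(\lambda x_a-\lambda)+w_{ab}r_b\\
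 &\le w_{ab}(\lambda x_a-\lambda)+w_{ab}r_b
 &&\quad\text{(by $x_a\le1$, $w_{ab}\le1$)}\\
 &\le w_{ab}(r_a+r_b-\lambda)
 &&\quad\text{(by $\lambda x_a\le r_a$)}.
\end{alignedat}
\]
By \eqref{eq:perron}, neither $\lambda x_a$ nor $d_U(a)$ exceeds
$1+d_U(a)+x(N_W(a))$, and the same holds for $b$. Also
$d_U(a)+d_U(b)\le k+1$, since only the edge $ab$ is counted twice.
Hence
\[
 r_a+r_b\le k+3+x(N_W(a))+x(N_W(b))
 \le k+3+2c_{ab}+x(S_{ab}).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}
\label{sec:main-proof}

It remains to set the terms $x(S_{ab})$ against the negative terms
of \eqref{eq:surplus}.

\begin{lemma}[Vertices adjacent to one end of an edge]
\label{lem:split}
If $k\le\lambda-2$, then
\[
 \sum_{ab\in E(U)}w_{ab}\,x(S_{ab})\le\lambda(M+\ell)+t_W.
\]
\end{lemma}

\begin{proof}
The left side equals $\sum_{y\in W}h_yx_y$, where $h_y$ is the total
weight of the edges of $E(U)$ with exactly one end in $N(y)$. Let
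$W_0=\{y\in W:d_W(y)=0\}$ and $W_1=W\setminus W_0$.

Take $y\in W_0$, so that $N(y)\subseteq U$. Each edge counted by
$h_y$ has an end in $U\setminus N(y)$. Therefore
\[
\begin{alignedat}{2}
 h_yx_y&\le\lambda x_y\cdot x(U\setminus N(y))
 &&\quad\text{(by \eqref{eq:load})}\\
 &=\lambda x_y\cdot\lambda(1-x_y)
 &&\quad\text{(by \eqref{eq:perron}, \eqref{eq:root})}\\
 &\le\lambda d_U(y)(1-x_y)
 &&\quad\text{(by $\lambda x_y\le d_U(y)$)}.
\end{alignedat}
\]
All summands of $M$ are nonnegative, so $W_0$ contributes at most
$\lambda M$.

For $y\in W_1$ we have $\lambda x_y\le x(N_U(y))+d_W(y)$, and $y$ is
an end of at least one edge of $E(W)$. Thus
\[
\begin{alignedat}{2}
 \lambda x(W_1)
 &\le\sum_{yz\in E(W)}\bigl(x(N_U(y))+x(N_U(z))+2\bigr)\\
 &\le\sum_{yz\in E(W)}\bigl(x(U)+c_{yz}+2\bigr)
 &&\quad\text{(by inclusion--exclusion)}\\
 &=(\lambda+2)\ell+t_W
 &&\quad\text{(by \eqref{eq:root})}.
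\end{alignedat}
\]
Since $0\le h_y\le k\le\lambda-2$, the contribution of $W_1$ is at
most
\[
 (\lambda-2)\,x(W_1)
 \le\frac{\lambda^2-4}{\lambda}\,\ell+\frac{\lambda-2}{\lambda}\,t_W
 \le\lambda\ell+t_W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:surplus} gives $0<\lambda^2-m\le k-\ell$. If $k\le1$,
then $k=1$ and $\ell=0$. Deleting the single edge of $E(U)$ would
then leave a bipartite graph with classes $U$ and $W\cup\{u\}$.
Hence $k\ge2$.

If $k>\lambda-2$, then \eqref{eq:main} follows from $t\ge k$.
Otherwise, with all sums taken over $ab\in E(U)$,
\[
\begin{alignedat}{2}
 0&<\sum\lambda(x_a+x_b-1)-\lambda(M+\ell)
 &&\quad\text{(by Lemma~\ref{lem:surplus})}\\
 &\le\sum w_{ab}\bigl(k+3-\lambda+2c_{ab}+x(S_{ab})\bigr)
       -\lambda(M+\ell)
 &&\quad\text{(by Lemma~\ref{lem:edge})}\\
 &\le\sigma(k+3-\lambda)+\sum2w_{ab}c_{ab}+t_W
 &&\quad\text{(by Lemma~\ref{lem:split})}\\
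 &\le\sigma(k+3-\lambda+t_U+t_W)
 &&\quad\text{(by Lemma~\ref{lem:half})}\\
 &\le\sigma(t+3-\lambda)
 &&\quad\text{(by \eqref{eq:triangles})}.
\end{alignedat}
\]
As $\sigma>0$, we conclude that $t>\lambda-3$.

For the last assertion, observe that if $G-ab$ is bipartite, then
every triangle of $G$ contains $a$. A graph whose triangles have no
common vertex therefore has no such edge $ab$.
\end{proof}

\section*{Statement on the use of generative AI tools}

This article, including its proof, was produced by an AI language
model.

\end{document}
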